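\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\uu}{\mathfrak u}\newcommand{\ab}{\mathfrak a}
\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\Gr}{\mathrm{Gr}}\newcommand{\SL}{\mathrm{SL}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Eisenstein letters for Feynman integrals associated to one elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The differential equations of the equal mass and the unequal mass sunrise integral have an $\eps$-form whose letters are modular forms and Kronecker forms. We determine which Feynman integrals share this property. For any number of loops and scales we give a necessary and sufficient condition in terms of the monodromy. We prove that the modular forms in such an $\eps$-form are always Eisenstein series: cusp forms never occur. The condition holds for all banana integrals with three arbitrary masses and two or more massless lines. We also exhibit a five-loop vacuum integral which has no such $\eps$-form, although it has the same elliptic curve and the same singular points as the equal mass sunrise integral.
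\end{abstract}

\section{Introduction}

Most multi-loop calculations proceed in two steps. Integration-by-parts identities \cite{IBP} reduce a family of Feynman integrals to $N_F$ master integrals $I=(I_1,\dots,I_{N_F})$. The same identities then give linear differential equations in the $N_B$ kinematic variables \cite{DE}. These are solved by iterated integrals once a change of basis and a change of variables have brought them into the $\eps$-form \cite{Henn}
\begin{equation}\label{epsform}
 dI=\eps A I,\qquad A=\sum_{j=1}^{N_L}C_j\,\omega_j ,
\end{equation}
with constant matrices $C_j$ and letters $\omega_j$ having simple poles.

Ref.~\cite{W} presents this form for two elliptic examples. For the equal mass sunrise integral the letters are modular forms \cite{AW}. For the unequal mass sunrise integral they are modular forms and Kronecker forms on $\cM_{1,3}$ \cite{BMW}. It is expected in ref.~\cite{W} that the method extends to multi-scale integrals associated to a single elliptic curve.

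There are by now general procedures for factoring out $\eps$ \cite{GNTW,epscoll}. They start from a suitable basis, whose existence is an observation, and they do not tell us which letters to expect. Kronecker letters have been derived for maximal cuts which are one-fold integrals \cite{YZ}. Equations which are solved by meromorphic modular forms are studied in ref.~\cite{BDM}, and the Lie algebra representations defined by Eisenstein letters in ref.~\cite{Claasen}. The question under which conditions the function classes of the sunrise integral suffice was already raised in ref.~\cite{BDDPT}. In this paper we answer it for the $\eps$-form, for complete families including all subsectors.

Let us first describe the base. We denote by $\Gamma$ a torsion-free congruence subgroup with regular cusps, by $Y=\Gamma\backslash\HH$ the modular curve and by $E\to Y$ the universal elliptic curve. The fibre power $E^n$ has coordinates $(\tau,z_1,\dots,z_n)$, so that $N_B=n+1$. We remove finitely many distinct divisors
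\[
 D_\alpha:\quad \ell_\alpha=a_\alpha\cdot z-r_\alpha\tau-s_\alpha\in\Z+\tau\Z ,
\]
with $a_\alpha\in\Z^n$ primitive and $r_\alpha,s_\alpha\in\Q$, and call the complement $B$. For $n=0$ we have $B=Y$. We take $\Gamma$ small enough to fix the torsion points $r_\alpha\tau+s_\alpha$, as well as one torsion section $\sigma: z=\xi\tau+\eta$ which avoids all $D_\alpha$. The Kronecker forms are defined by \cite{BL,W}
\begin{align}
 \mathcal F(\ell,w,\tau)&=\pi\frac{\vartheta_1'(0)\,\vartheta_1(\pi(\ell+w))}{\vartheta_1(\pi\ell)\,\vartheta_1(\pi w)},\nonumber\\
 \Omega(\ell|w)&=\mathcal F\,d\ell+\partial_w\mathcal F\,\frac{d\tau}{2\pi i}=\sum_{k\ge0}\omega_k(\ell)\,w^{k-2}.\label{kron}
\end{align}
We call $k$ the modular weight of $\omega_k$. The form $\Omega$ is closed. It has logarithmic poles at the lattice points, with residue $1$ at $\ell=0$. It is invariant under $\ell\to\ell+1$ and is multiplied by $e^{-2\pi i w}$ under $\ell\to\ell+\tau$.

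We write $H$ for the local system $H^1(E)$ and set $H_k=\mathrm{Sym}^kH$. We write $J$ for the extension of $\Q^n$ by $H(1)$ defined by the points $z_i$. Let $K$ be the field generated over $\C(B)$ by the periods of $H$ and $J$. Its generators are $\tau$, a period $\psi_1$, the derivative $\partial_\tau\psi_1$, the $z_i$ and the $\partial_z\ln\vartheta_1(\pi z_i)$.

Let us now describe the integrals. A \emph{system of twisted periods} is given by a smooth affine family $X$ of relative dimension $N_V$ over a dense open subset of $B$, together with an invertible function $u$ on $X$. It consists of the integrals $\int u^\eps\varphi$ of all regular $N_V$-forms $\varphi$, modulo integration by parts. Half-integer exponents are included by taking the odd part on a double cover. Through the Baikov representation, every family of Feynman integrals with non-zero external Gram determinant is of this type \cite{Baikov}, and we take this as the definition of its differential equation. Other Euler integral representations may be used as well.

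We call an $\eps$-form \emph{elliptic} if it is reached by a transformation $U\in\mathrm{GL}_{N_F}(K(\eps))$, and if the entries of $A$ are $\C$-linear combinations of
\[
 d\tau,\qquad dz_i,\qquad \omega_k(\ell_\alpha),\qquad f(\tau)\,d\tau ,
\]
where the $f$'s are holomorphic modular forms for $\Gamma$. These are the forms considered in ref.~\cite{W}. We call it an \emph{Eisenstein} $\eps$-form if the $f$'s can be taken to be Eisenstein series of weight at least two.

In a basis which is regular at $\eps=0$, the first $m$ Taylor coefficients of the master integrals satisfy a linear system $V_m$ of rank $mN_F$. We fix the choice of basis in section~\ref{sec:hodge}. Let $G_m$ be the Zariski closure of the monodromy group of $V_m\oplus H\oplus J$. We consider three conditions:
\begin{description}
\item[(C1)] All singularities inside $B$ are apparent, i.e.\ every $V_m$ extends to a local system on $B$.
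\item[(C2)] Every composition factor of $V_1$, the system at $\eps=0$, is one of the $H_k$.
\item[(C3)] For all $m$ and $k$, the subspace $H^1(G_m,H_k)\subset H^1(B,H_k)$ contains no non-zero class of $H^1_{\rm cusp}(Y,H_k)$.
\end{description}
The third condition says that no Eichler integral with a non-zero cuspidal class can be built from the solutions.

\begin{theorem}\label{main}
For a system of twisted periods on $B$ the following are equivalent:
\begin{description}
\item[(a)] The system has an elliptic $\eps$-form.
\item[(b)] The system has an Eisenstein $\eps$-form.
\item[(c)] The system satisfies (C1), (C2) and (C3).
\end{description}
In this case every elliptic $\eps$-form of the system is an Eisenstein $\eps$-form. If $\kappa\ge1$ bounds the $k$'s in (C2), there is one whose letters have modular weight at most $2\kappa+2$. For $n=0$ the three statements are also equivalent to:
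\begin{description}
\item[(d)] All Laurent coefficients of all solutions lie in the field $\cL$ generated by $K$ and the iterated integrals of holomorphic modular forms.
\end{description}
\end{theorem}

There is a simple geometric test for the last two conditions. It gives a precise meaning to the phrase ``associated to one elliptic curve''.

\begin{corollary}\label{cor}
Assume (C1), and assume that the weight-graded pieces of the ordinary cohomology $H^{N_V}(X_b,\Q)$ are sums of Tate twists $H_k(r)$. Then the system has an Eisenstein $\eps$-form.
\end{corollary}

We borrow several ideas. The Hodge theory of the $\eps$-expansion has been developed for Lauricella functions by Brown and Dupont \cite{BD}. Normalising a frame with an opposite filtration is a classical device \cite{Deligne}, and the procedures of refs.~\cite{GNTW,epscoll} are close to it. The closest mathematical work is by Hain and by Hain and Matsumoto \cite{Hain}. They describe variations of mixed Hodge structure on a modular curve with Tate coefficients in terms of Eisenstein series. Lemma~\ref{group} and Proposition~\ref{eis} are versions of their results, which we prove in the form needed here. The model for several variables is the elliptic KZB connection \cite{KZB}. What is new is the equivalence in Theorem~\ref{main}, the exclusion of cusp forms from every elliptic $\eps$-form, and the examples in Propositions~\ref{counter} and~\ref{banana}.

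\section{The $\eps$-expansion as a Hodge structure}\label{sec:hodge}

By a variation we mean an admissible variation of rational mixed Hodge structure. We use the following standard facts \cite{VMHS,Zucker}.
\begin{description}
\item[(H1)] Variations form an abelian tensor category which is stable under pull-back. Morphisms are strict for $F$ and $W$, and $\Gr^W$ is a semisimple local system. Deligne's bigrading of a fibre splits $F$ and $W$ and is compatible with morphisms and tensor products.
\item[(H2)] The groups $H^i(B,V)$ carry mixed Hodge structures, compatible with long exact sequences. The invariants $H^0(B,V)$ form a constant subvariation.
\item[(H3)] The connection has regular singularities and $F$ is algebraic. If the local monodromy is unipotent, $F$ and $W$ extend to the canonical extension $\bar V$ with $\Gr_F\Gr^W\bar V$ locally free. The functor $V\mapsto\Gr_F\bar V$ is exact, and the Higgs field $\Gr_F\nabla$ has logarithmic poles.
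\item[(H4)] A variation on a dense open subset of $B$ extends to $B$ if its local system does.
\item[(H5)] By the Eichler--Shimura isomorphism, $H^1(Y,H_k)_\C=S_{k+2}\oplus\overline{S_{k+2}}\oplus\mathcal E_{k+2}$. The first two summands form $H^1_{\rm cusp}$, of types $(k+1,0)$ and $(0,k+1)$. The Eisenstein space $\mathcal E_{k+2}$ is real and of type $(k+1,k+1)$. We have $F^{k+1}=M_{k+2}=S_{k+2}\oplus\mathcal E_{k+2}$. Every class is represented by a weakly holomorphic modular form, i.e.\ one with poles at the cusps only.
\end{description}

\subsection{The systems $V_m$}

Let $\cM$ be the top cohomology of the complex $(\Omega^\bullet_{X/\C(B)}[\eps],\,d+\eps\,d\ln u)$. Over a dense open subset of $B$ we choose a compactification of $X$ with relative normal crossing boundary $\partial X$. The residues of $\eps\,d\ln u$ are integer multiples of $\eps$. After localising at $\eps=0$, a residue plus a non-zero integer is invertible. The logarithmic complex therefore computes the localisation of $\cM$, which is finitely generated. Its quotient by torsion is free of rank $N_F$, and we define $V_m$ as the reduction of this quotient modulo $\eps^m$.

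The bundle $\cO_X[\eps]/\eps^m$ with connection $d+\eps\,d\ln u$ is the pull-back by $u$ of the logarithmic variation on $\C^*$, in which $\eps$ has type $(-1,-1)$. The fibres of $X$ are affine, so the top cohomology of this bundle is $\cM/\eps^m\cM$. Hence $\cM/\eps^m\cM$ is a variation \cite{VMHS}. Its $F^p$ is the image of the hypercohomology of the complex with terms
\begin{equation}\label{Fp}
 \bigoplus_{0\le i\le j-p}\eps^i\,\Omega^j(\log\partial X).
\end{equation}
If $\eps^s$ kills the $\eps$-torsion, then $V_m$ is the coimage of $\eps^s:\cM/\eps^m\cM\to\cM/\eps^{m+s}\cM$. Thus $V_m$ is a variation too, and $V_1$ is a quotient of $H^{N_V}(X_b,\Q)$. (Imposing graph symmetries gives a further quotient by morphisms of variations and changes nothing below.)

We have $\eps^iV_m/\eps^{i+1}V_m\cong V_1(i)$ for $i<m$. For fixed $p$ the space $F^pV_m$ is therefore independent of $m$ when $m$ is large. The complex (\ref{Fp}) is polynomial in $\eps$ and does not depend on $m$. Hence this space is spanned by elements of $\cM$, that is, by integrals of the family with coefficients polynomial in $\eps$.

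\subsection{The monodromy group}

Let $V$ be a variation on $B$ which has $H\oplus J$ as a direct summand and whose composition factors are $H_k$'s. Under (C1) and (C2) we may take $V=V_m\oplus H\oplus J$, by (H4). Let $V_0$ and $F_0$ be the fibre and its Hodge filtration at a base point on $\sigma$. Let $G$ be the Zariski closure of the monodromy. It acts on $\Gr^WV$ through $\SL_2$, so $G=\SL_2\ltimes G_u$ with $G_u$ unipotent. We write $\g$ and $\uu=W_{-1}\g$ for the Lie algebras, and set $\ab=\uu/[\uu,\uu]$. The group $G$ surjects onto the group $G_J=\SL_2\ltimes(\C^2)^n$ of $H\oplus J$.

\begin{lemma}[cf.\ \cite{Andre,Hain}]\label{group}
The Lie algebra $\g$ is a subvariation of $\mathrm{End}\,V$. In a flat trivialisation on the universal cover, all $F_b$ lie in the orbit $G\cdot F_0$. We have $\ab=\bigoplus_kH_k\otimes P_k$ with constant $P_k$, and $P_k^\vee\cong H^1(G,H_k)$ is a mixed Hodge substructure of $H^1(B,H_k)$.
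\end{lemma}

\begin{proof}
The group $G$ has no characters. By Chevalley's theorem it is the set of endomorphisms fixing all invariants $t\in T^G$, for some sum $T$ of tensor powers of $V$. By (H2), $T^G$ is a constant subvariation. So $\g$ is the kernel of a morphism $\mathrm{End}\,V\to\mathrm{Hom}(T^G,T)$. The Higgs field kills $\Gr_FT^G$, so by strictness it takes values in $\Gr_F^{-1}\g$. The map $b\mapsto F_b$ is thus everywhere tangent to the $G$-orbits and stays in one of them.

Let $\cO$ be the quotient of $\mathrm{Sym}(V^\vee\otimes V_0)$ by the equations $gt=t$ for $t\in T^G$. It is a union of variations, and its fibre is the regular representation of $G$. Let $\cO_0$ be the kernel of $\uu$, and let $\cO_1$ consist of the elements which $\uu$ maps into $\cO_0$. Then $\cO_0$ is the coordinate ring of $\SL_2$, and we have an exact sequence
\[
 0\to\cO_0\to\cO_1\to\ab^\vee\otimes\cO_0\to0 .
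\]
We pull it back to $\ab^\vee\otimes1$ and push it out along the projection of $\cO_0$ onto its invariants. This gives an extension of variations $0\to\Q\to\mathcal X\to\ab^\vee\to0$, on which $\uu$ acts by the tautological pairing. After tensoring with $H_k$, the connecting map is a morphism $P_k^\vee=\mathrm{Hom}_{\SL_2}(\ab,H_k)\to H^1(B,H_k)$. It is the inflation map from $H^1(G,H_k)$, and it is injective because the monodromy is Zariski dense in $G$.
\end{proof}

We say that $V$ has \emph{property (T)} if $\Gr^W\g$ is a sum of Tate twists $H_k(r)$.

\begin{lemma}\label{tate}
The group $G$ satisfies (C3) if and only if $V$ has property (T). In this case $\Gr^W\ab$ consists of copies of the $H_k(k+1)$ and at most $n$ copies of $H(1)$.
\end{lemma}

\begin{proof}
We use the residue sequence for $B\subset E^n$ and the Leray sequence for $E^n\to Y$. The residues along the $D_\alpha$ contribute copies of $\Q(-1)$, and only for $k=0$. The fibres contribute $H^0(Y,H_k\otimes H)^n$, which is $\Q(-1)^n$ for $k=1$ and zero otherwise. By (H5), the quotient $H^1(B,H_k)/H^1_{\rm cusp}$ is therefore built from $\Q(-k-1)$ and, for $k=1$, from at most $n$ copies of $\Q(-1)$.

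If (C3) holds, $P_k^\vee$ embeds into this quotient. This gives the statement on $\ab$. It also gives (T), since $\Gr^W\uu$ is generated by $\Gr^W\ab$. Conversely, (T) implies that $P_k$ has only types $(p,p)$, and these do not occur in $H^1_{\rm cusp}$.
\end{proof}

Under the hypothesis of Corollary~\ref{cor}, all $\Gr^WV_m$ and hence all $\Gr^W\g$ are sums of $H_k(r)$'s. The corollary therefore follows from Lemma~\ref{tate} and Theorem~\ref{main}.

\subsection{The normalised frame}

Let us assume (T). We equip $V_0$ and $\g$ with Deligne's bigrading and set $\g^p=\bigoplus_q\g^{p,q}$. We call $p$ the degree. The pieces $\g^{1,-1},\g^{0,0},\g^{-1,1}$ form an $\mathfrak{sl}_2$. By (T), its Cartan element $h$ acts on $\g^{p,q}$ as $p-q$. We conjugate the bigrading by an element of $\exp\g^{1,-1}$, which preserves $F_0$ and $W$. In this way we arrange that the line of type $(0,1)$ in $H$ consists of the classes with vanishing period along the cycle $[0,1]$.

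Let $G_-=\exp\bigoplus_{p<0}\g^p$, and let $F^0G$ be the stabiliser of $F_0$. The map $G_-\to G/F^0G$ is an open immersion. Its image consists of the filtrations for which $F^1H$ is transversal to the chosen line, and this holds for every $\tau\in\HH$. By Lemma~\ref{group} there is thus a unique holomorphic map $g$ from the universal cover of $B$ to $G_-$ with $F_b=g(b)F_0$. We set
\[
 \cA=g^{-1}dg .
\]
This form has negative degree. By Griffiths transversality it lies in $F^{-1}\g$, so it takes values in $\g^{-1}$. The equation $d\cA+\cA\wedge\cA=0$ then splits by degree, and $\cA$ is closed. We write
\[
 \cA=\sum_{k\ge0}\cA_k,\qquad \cA_k\in\g^{-1,1-k}.
\]
The element $h$ acts on $\cA_k$ as $k-2$. Hence $\cA_k=0$ for $k>2\kappa+2$. The first term is $\cA_0=N\,d\tau$, where $N$ spans $\g^{-1,1}$.

\begin{lemma}\label{F0}
Under (T), the projection $F^0G\to F^0G_J$ is an isomorphism.
\end{lemma}

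For $n=0$ this follows from Lemma~\ref{tate}: all generators of $\uu$ have negative degree, so $F^0\uu=0$. We prove the case $n>0$ in section~\ref{sec:several}.

\begin{proposition}\label{frame}
Assume (T).
\begin{description}
\item[(i)] The form $\cA$ has logarithmic poles at the generic points of the $D_\alpha$. For $n=0$ the components of $\cA_k/d\tau$ are holomorphic modular forms of weight $k$.
\item[(ii)] If $V=V_m\oplus H\oplus J$ has property (T) for all $m$, the system has an $\eps$-form with $U\in\mathrm{GL}_{N_F}(K(\eps))$. The entries of $A$ are linear combinations of the components of $\cA$, for some large $m$.
\end{description}
\end{proposition}

\begin{proof}
(i) The map $\mathrm{Ad}\,g$ identifies $\cA$ with the Higgs field, which is a logarithmic form with values in $\Gr_F^{-1}\bar\g$. We have to check that this trivialisation is regular at the boundary.

Consider the section $h_b=\mathrm{Ad}(g(b))h$ of $\Gr_F^0\g$. By Lemma~\ref{F0} and (H3) we have $\Gr^0_F\bar\g\cong\Gr^0_F\bar\g_J$. The section $h_b$ is therefore regular along $D_\alpha$, because $H\oplus J$ is. For $n=0$ it is regular at the cusps, being a constant section of $\Gr_F^0\,\mathfrak{sl}(\bar H)\cong\cO$. Now $\mathrm{ad}\,h_b$ acts on $\Gr_F^{-1}\Gr^W_{-k}\bar\g$ as $k-2$. These eigenvalues are distinct, so the eigenbundles split the weight filtration of $\Gr_F^{-1}\bar\g$, also at the boundary.

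On $\Gr^W\g$ the frame $g$ acts through $\exp((\tau-\tau_0)N)$. By (T), $\Gr_F^{-1}\Gr^W_{-k}\bar\g$ is a sum of copies of $\lambda^{k-2}$, where $\lambda$ is the Hodge line bundle, and $g$ induces the standard trivialisation by $dz$. Thus the components of $\cA_k$ are sections of $\Omega^1(\log)\otimes\lambda^{k-2}$ in this trivialisation. This proves (i).

(ii) The bigradings and the frames are compatible with the projections $V_{m+1}\to V_m$. The frames commute with $\eps$, and $\eps$ has degree $-1$. In the fibre of $\varprojlim V_m$ we choose homogeneous vectors $v_a$ of degree $p_a$ which lift a basis of $V_1$. Then $\cA v_a$ has degree $p_a-1$, so that
\[
 \cA v_a=\sum_bA_{ab}\,\eps^{\,p_b-p_a+1}v_b ,
\]
where the $A_{ab}$ do not depend on $\eps$ and only non-negative powers of $\eps$ occur. The $A_{ab}$ can be read off from one large $m$. The sections $I_a=\eps^{p_a}gv_a$ form a basis and satisfy $\nabla I_a=\eps\sum_bA_{ab}I_b$.

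It remains to express them through the integrals of the family. The isomorphisms $V_0\to V_b$ which respect $T^G$ and $F$ form an algebraic $F^0G$-torsor over $B$, by (H3) and Lemma~\ref{group}. By Lemma~\ref{F0} it is isomorphic to the corresponding torsor for $H\oplus J$. The section $g$ corresponds to the frame $g_J$ of $H\oplus J$. In a flat basis $g_J$ is polynomial in $\tau$ and $z$, so in an algebraic basis its coordinates lie in $K$. The same is then true for $g$. Finally $gv_a$ lies in $F^{p_a}$, which is spanned by elements of $\cM$. Hence $I_a$ is a combination of integrals of the family with coefficients in $K[\eps,\eps^{-1}]$.
\end{proof}

\section{One curve and one kinematic variable}\label{sec:one}

We now take $n=0$, and we begin with the implication (c)$\Rightarrow$(b). By Lemma~\ref{tate} and Proposition~\ref{frame} it is reduced to the following statement.

\begin{proposition}\label{eis}
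Let $V$ be a variation on $Y$ with property (T). Then $\cA_1=0$, and for $k\ge2$ the components of $\cA_k/d\tau$ are Eisenstein series of weight $k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{tate}, $\uu$ has weights at most $-2$, so $\cA_1=0$. It also has degrees at most $-1$, so $\uu^{-1}$ maps isomorphically onto $\ab^{-1}$. We may therefore work in $G/[G_u,G_u]=\SL_2\ltimes\ab$. There we write $g=e^{a(\tau)}e^{(\tau-\tau_0)N}$ with $a(\tau)\in\ab$, and find
\[
 da=e^{(\tau-\tau_0)\,\mathrm{ad}N}\sum_{k\ge2}\cA_k .
\]
The form $\cA_k$ takes values in the highest weight vectors of $H_{k-2}\otimes P_{k-2}$. So $a$ is the Eichler integral of the modular forms in $\cA$.

Let $\rho$ be the monodromy representation. We have $\rho(\gamma)g(\tau)\in g(\gamma\tau)F^0G$, and $F^0G$ lies in $\SL_2$. It follows that $a(\gamma\tau)-\gamma a(\tau)$ is the $\ab$-component of $\rho(\gamma)$. The Eichler--Shimura classes of the components of $\cA_k$ thus lie in $H^1(G,H_{k-2})$. This space is real and of type $(k-1,k-1)$. By (H5) it is contained in $M_k\cap\overline{M_k}=\mathcal E_k$.
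\end{proof}

For the converse we need to know that iterated integrals are independent. Let $K_0=\C(Y)(\psi_1,\partial_\tau\psi_1)$, so that $K=K_0(\tau)$. The next lemma follows the method of refs.~\cite{Matthes,BDM}.

\begin{lemma}\label{indep}
Let $f_1,\dots,f_s$ be weakly holomorphic modular forms of non-negative weight. Assume that those of weight $0$ or $1$ are linearly independent, and that for each $k\ge2$ those of weight $k$ have linearly independent classes in $H^1(Y,H_{k-2})$. Then the iterated integrals of the $f_j\,d\tau$ are linearly independent over $K_0$.
\end{lemma}

\begin{proof}
By ref.~\cite{DDMS}, iterated integrals are linearly independent over a differential field with constants $\C$ if the letters are linearly independent modulo derivatives. So let $f=\partial_\tau\phi$, where $\phi\in K_0$ and $f$ is a combination of the $f_j$.

The field $K_0$ is the field of fractions of the factorial ring $R=\C(Y)[\psi_1^{\pm1},E_2]$ of meromorphic quasi-modular forms. An irreducible factor $p$ of the denominator of $\phi$ would have to divide $\partial_\tau p$. It would then generate a proper differential ideal of $R[\tau]$. This is impossible, because $R[\tau]$ is a localisation of the Picard--Vessiot ring of $H$ and hence differentially simple \cite{vdPS}. Thus $\phi\in R$.

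Separating the weights, we may assume that $f$ has weight $k$ and that $\phi\ne0$ has weight $k-2$. For $\gamma\in\Gamma$ with lower row $(c,d)$ we have
\[
 \phi(\gamma\tau)=\sum_{i=0}^{e}c^i(c\tau+d)^{k-2-i}\phi_i(\tau),\qquad \phi_e\neq0 .
\]
The derivative of this expression equals $(c\tau+d)^{k-2}f(\tau)$. The coefficient of $c^{e+1}(c\tau+d)^{k-3-e}$ gives $e=k-2$. So $k\ge2$, and $\phi(\gamma\tau)$ is a polynomial in $(c,d)$. This polynomial is an equivariant primitive of $(c\tau+d)^{k-2}f\,d\tau$. The class of $f$ therefore vanishes, and $f=0$ by assumption.
\end{proof}

We use the lemma in the following way. Split the letters into old and new ones, and let $f$ be a combination of letters which involves a new one. Then $\int f\,d\tau$ does not lie in the field generated over $K_0$ by the iterated integrals of the old letters. Indeed, clearing the denominator and expanding with the shuffle product would give a non-trivial linear relation. Since $\tau=\int d\tau$, we obtain in particular for weakly holomorphic $f$ of weight $k\ge2$
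\begin{equation}\label{notin}
 \int f\,d\tau\in\cL\quad\Longrightarrow\quad[f]\in M_k\subset H^1(Y,H_{k-2}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main} for $n=0$]
We have shown (c)$\Rightarrow$(b), including the bound on the weight. The implications (b)$\Rightarrow$(a)$\Rightarrow$(d) are clear.

Let us assume (d). The solutions are single-valued on $\HH$, which gives (C1). The singularities are regular, so $G_m$ is the differential Galois group of $V_m\oplus H$ \cite{vdPS}. The field $\cL$ is obtained from $K$ by successively adjoining primitives. The kernel of $G_m\to\SL_2$ is therefore unipotent, which gives (C2).

Now take a class in $H^1(G_m,H_k)$ and represent it by a weakly holomorphic form $f$. The corresponding extension is a representation of $G_m$. Its solutions, among them $\int f\,d\tau$, hence lie in the Picard--Vessiot field of $V_m\oplus H$, which is contained in $\cL$. By eq.~(\ref{notin}) we get $H^1(G_m,H_k)\subset M_{k+2}$. On the other hand the monodromy of $V_m$ is defined over $\Q$, so $H^1(G_m,H_k)$ is stable under complex conjugation. Its intersection with $H^1_{\rm cusp}$ then lies in $S_{k+2}\cap\overline{S_{k+2}}=0$. This is (C3).

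Finally, let $A$ be the matrix of any elliptic $\eps$-form. By (b), the coefficients of its solution $1+\eps\int A+\dots$ lie in the field generated over $K_0$ by the iterated integrals of $d\tau$ and of Eisenstein series of weight at least two. By Lemma~\ref{indep}, no other modular form occurs in $A$.
\end{proof}

Let us look at $\Gamma_1(6)$, whose cusps are the singular points $x=0,1,9,\infty$ of the equal mass sunrise integral. Here $S_2=S_3=0$ and $\dim S_4=1$. Suppose that a system satisfies (C1), and that its composition factors at $\eps=0$ are one copy of $H$ and otherwise trivial. The multiplicity space of $H$ is then one-dimensional, hence of Tate type, and so is $P_2$. There are no cuspidal classes for $k=0,1$, and $P_k=0$ for $k>2$. Thus (C3) is automatic, and the system has an Eisenstein $\eps$-form of weight at most four.

For the sunrise integral itself this provides a check. Its letter $f_4$ is a multiple of the fourth power of the weight one theta series of level three \cite{AW}. It is indeed an Eisenstein series, since $S_4(\Gamma_0(3))=0$.

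In general, the curve and the singular points do not decide the matter. Consider the five-loop vacuum graph in $D=2-2\eps$ which is a closed chain of two sunrise subgraphs with unit masses and one propagator with squared mass $x$. Let $S_a(s)$ be the sunrise master integrals. After integrating over the two subgraphs, every integral of the family is a sum of terms
\begin{equation}\label{five}
 \int_{-\infty}^0ds\,(-s)^{-\eps}\,r(s)\,\frac{S_a(s)S_b(s)}{(x-s)^\nu},
\end{equation}
where $r$ is rational with poles at most at $0,1,9,\infty$. By partial fractions and integration by parts in $s$, the integrals with $r=\nu=1$ satisfy the differential equation of $(-x)^{-\eps}S_a(x)S_b(x)$, with inhomogeneous terms given by integrals independent of $x$. The singular points are again $0,1,9,\infty$, and the composition factors at $\eps=0$ are $H_0$, $H_1$ and $H_2$.

\begin{proposition}\label{counter}
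This family has no elliptic $\eps$-form, for any congruence subgroup of $\Gamma_1(6)$.
\end{proposition}

\begin{proof}
Cuts obey the same integration-by-parts identities and differential equations as the integrals themselves \cite{cuts}. In eq.~(\ref{five}) we may thus replace $S_aS_b$ by a symmetric product of maximal cuts and the half-line by a closed twisted cycle. At $\eps=0$ this gives
\[
 \Phi(x)=\oint_{\mathcal C}ds\,\frac{\psi_a(s)\psi_b(s)}{x-s},\qquad \mathcal C\in H_1(Y,H_2).
\]
Every such cycle deforms to $\eps\ne0$, because the obstructions lie in $H_0(Y,H_2)=0$. So $\Phi$ is a Laurent coefficient of a solution.

When $x$ runs along a loop, it pushes the cycle ahead, and $\Phi$ picks up a residue $\pm2\pi i\,\psi_a(x)\psi_b(x)$ at each crossing. Up to a constant factor, the monodromy cocycle of $\Phi$ is therefore the Poincar\'e dual of $\mathcal C$. The duals of compact cycles fill $H^1_{\rm cusp}(Y,H_2)$. We choose $\mathcal C$ such that the class is a non-zero element of $\overline{S_4}$, and we represent this class by a weakly holomorphic form $f$. Then
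\[
 \frac{\Phi}{\psi_1^2}-\int^\tau f(\tau')(\tau-\tau')^2\,d\tau'
\]
is, up to a polynomial in $\tau$, a modular form of weight $-2$. It is meromorphic at the cusps, since $\Phi$ has moderate growth. Hence it lies in $K$. If $\Phi$ were in $\cL$, two derivatives would give $\int f\,d\tau\in\cL$. This contradicts eq.~(\ref{notin}), also for any smaller group. But an elliptic $\eps$-form would imply $\Phi\in\cL$.
\end{proof}

\section{One curve and several kinematic variables}\label{sec:several}

We now take $n>0$. We first supply the missing proof.

\begin{proof}[Proof of Lemma~\ref{F0}]
By Lemma~\ref{tate}, $\Gr^W_{-1}\g$ has dimension at most $2n$. It surjects onto $(\C^2)^n$, so the kernel of $G\to G_J$ has Lie algebra $W_{-2}\g$. The same lemma shows that $\uu$ has generators of negative degree, together with $n$ generators $\chi_1,\dots,\chi_n$ of type $(0,-1)$. It suffices to show that the $\chi_i$ commute, for then they span $F^0\uu$.

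The space $\Gr^W_{-1}\g$ is spanned by the monodromies of loops which lift lattice translations. The commutator of two such loops is trivial in $\pi_1(E^n)$, so it is a product of conjugates of meridians around the $D_\alpha$. A meridian is trivial in $G_J$ and hence defines a class in $\Gr^W_{-2}\g$. It commutes with the loops in a punctured tubular neighbourhood of the smooth part of $D_\alpha$, and these map onto a subgroup of finite index in $\Gamma$. Its class is therefore $\SL_2$-invariant. So the bracket of two elements of $\Gr^W_{-1}\g$ is $\SL_2$-invariant. But $h$ acts on $[\chi_i,\chi_j]\in\g^{0,-2}$ with eigenvalue $2$. Thus $[\chi_i,\chi_j]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n>0$]
We assume (c) and prove (b). By Proposition~\ref{frame} we only have to identify the components of $\cA$. We do this in three steps: we find the behaviour under translations, subtract the poles, and restrict to $\sigma$.

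Let $\gamma\in\pi_1(B)$ lie over the translation $z\to z+\mu\tau+\mu'$, with $\mu,\mu'\in\Z^n$. Then $\rho(\gamma)g(b)=g(\gamma b)\beta$ with $\beta\in F^0G$. By Lemma~\ref{F0} we may compute $\beta$ in $G_J$, which acts on the coordinates $(\tau,z)$. There $\exp F^0\uu$ consists of the translations $z\to z+v(\tau-\tau_0)$, and we normalise the $\chi_i$ such that this translation is $\exp(v\cdot\chi)$. The group $G_{J,-}$ acts by shifting $\tau$ and $z$ by constants. It follows that $\beta=\exp(\mu\cdot\chi)$. The operators $\Delta_i=-\mathrm{ad}\,\chi_i/(2\pi i)$ on $\g^{-1}$ commute and raise the index $k$ by one. We conclude that $\cA$ is single-valued on the preimage of $B$ in $\HH\times\C^n$, and that
\begin{equation}\label{transl}
 \cA(\tau,z+\mu\tau+\mu')=e^{-2\pi i\,\mu\cdot\Delta}\,\cA(\tau,z)
\end{equation}
as an identity of one-forms.

The form $\cA$ is closed and has logarithmic poles. Its residue $R_\alpha$ along $\ell_\alpha=0$ is thus constant. The terms $\cA_0$ and $\cA_1$ come from $H\oplus J$ and have no poles, so $R_\alpha$ has only components with $k\ge2$. Translations with $a_\alpha\cdot\mu=0$ preserve the hyperplane. By eq.~(\ref{transl}) we then have $(\mu\cdot\Delta)R_\alpha=0$. We choose $v_\alpha\in\Z^n$ with $a_\alpha\cdot v_\alpha=1$ and put
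\[
 Q_\alpha=w^{-2}\C[w]\,/\,w^{2\kappa+1}\C[w],
\]
on which $\Delta_i$ acts as multiplication by $a_{\alpha,i}w$. The assignment $w^j\mapsto(v_\alpha\cdot\Delta)^jR_\alpha$ for $j\ge0$ defines a $\Delta$-linear map from a submodule of $Q_\alpha$ to $\g^{-1}$. Let $Q$ be the module obtained by gluing all $Q_\alpha$ to $\g^{-1}$ along these maps. It contains $\g^{-1}$. We consider the $Q$-valued form
\[
 \Theta=\cA-\sum_\alpha\Omega(\ell_\alpha|w).
\]
It is closed and satisfies eq.~(\ref{transl}). Its residue vanishes on $\ell_\alpha=0$. Since $a_\alpha$ is primitive, the translations permute the hyperplanes over $D_\alpha$ transitively, so all residues vanish. By Hartogs' theorem $\Theta$ is holomorphic on $\HH\times\C^n$.

Let us write $\Theta=b\cdot dz+c\,d\tau$. The $\Delta_i$ are nilpotent, so for fixed $\tau$ eq.~(\ref{transl}) shows that $b$ and $c$ grow at most polynomially in $z$. They are also periodic under $\Z^n$, and hence independent of $z$. As $\Theta$ is closed, $b$ is constant. We arrive at
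\begin{equation}\label{result}
 \cA=\sum_\alpha\Omega(\ell_\alpha|w)+b\cdot dz+c(\tau)\,d\tau .
\end{equation}

To find $c$ we restrict to $\sigma$. The restricted variation has a monodromy Lie algebra $\g'\subset\g$, and it inherits property (T). We have $\g'^{\,1,-1}=\g^{1,-1}$, so we may use the same bigrading. By uniqueness, the normalised frame of the restricted variation is $g|_\sigma$. Proposition~\ref{eis} now shows that $\cA|_\sigma$ is a combination of $d\tau$ and Eisenstein series. The same holds for the Kronecker forms. Indeed, for $\ell=r\tau+s$ with $(r,s)\in\Q^2\setminus\Z^2$, eq.~(\ref{kron}) gives
\begin{equation}\label{torsion}
 e^{2\pi irw}\,\Omega(\ell|w)=\partial_w\!\left(e^{2\pi irw}\mathcal F(r\tau+s,w,\tau)\right)\frac{d\tau}{2\pi i},
\end{equation}
and the coefficient of $w^{k-1}$ in the bracket is an Eisenstein series of weight $k$ \cite{symbol}. The derivative removes the term of weight one. Hence the components of $c$ are combinations of constants and Eisenstein series of weights $2,\dots,2\kappa+2$. Applying a linear retraction $Q\to\g^{-1}$ to eq.~(\ref{result}) proves (b), together with the bound on the weight.

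The implication (b)$\Rightarrow$(a) is clear. Let us assume (a). The solutions are meromorphic near every point of $B$, which gives (C1). Their Laurent coefficients arise from $K$ by successively adjoining primitives. The kernel of $G_m\to G_J$ is therefore unipotent, which gives (C2).

Torsion sections are dense. We can thus choose one, $\sigma'$, which avoids the $D_\alpha$ and along which the family and the matrices $U^{\pm1}$ are generically defined. It is fixed by a congruence subgroup $\Gamma'\subset\Gamma$. The generators of $K$ restrict to elements of the corresponding field for $\Gamma'$. By eq.~(\ref{torsion}) the restricted system has an elliptic $\eps$-form in one variable, so it satisfies (C3). A non-zero cuspidal class in $H^1(G_m,H_k)$ would restrict to a non-zero cuspidal class for the restricted system. This proves (C3).

Finally, for any elliptic $\eps$-form, section~\ref{sec:one} shows that $A|_{\sigma'}$ contains only $d\tau$ and Eisenstein series. The same is true for the restrictions of $dz_i$ and $\omega_k(\ell_\alpha)$. The modular forms in $A$ are therefore Eisenstein series.
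\end{proof}

Let us apply the theorem to an infinite family. We take the $L$-loop banana graph with three arbitrary masses $m_1,m_2,m_3$ and $L-2$ massless lines, and we set $y_i=m_i^2/p^2$. We write the Schwinger parameters as $\lambda/t_i$ with $\sum t_i=1$, and integrate over $\lambda$ and over the ratios of the massless $t_i$. Up to gamma functions and a power of $p^2$, the integral in $D=2-2\eps$ becomes
\begin{equation}\label{euler}
 \int_{t_i>0}\frac{dt_1dt_2dt_3\;u^\eps}{t_1t_2t_3\,t_4\,t_5},\qquad
 u=(t_1t_2t_3)^{-1}\,t_4^{-(L-2)}\,t_5^{-L},
\end{equation}
where $t_4=1-t_1-t_2-t_3$ and $t_5=1-y_1/t_1-y_2/t_2-y_3/t_3$. Other powers of the propagators only change the rational form.

Let $X$ be the complement of $t_4t_5=0$ in the torus $(\C^*)^3$. For $y_i<0$, the closure of the domain of integration in a toric compactification meets only $t_4=0$ and toric divisors with valuation $v=(v_1,v_2,v_3)\ge0$. Along the latter, $u$ has order $L\max v_i-\sum v_i$. For $L\ge4$ all these orders are non-zero. The domain then defines a twisted cycle, and the banana integrals belong to the system of twisted periods $(X,u)$.

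\begin{proposition}\label{banana}
For every $L\ge4$ this system has an $\eps$-form with the letters
\[
 d\tau,\quad dz_1,\quad dz_2,\quad \omega_k(z_i),\quad \omega_k(z_i-\tfrac12),\quad f(\tau)\,d\tau .
\]
Here $z_3=-z_1-z_2$ and $2\le k\le4$, and $f$ runs over the Eisenstein series for $\Gamma_1(6)$ of weights $2$, $3$ and $4$. In particular the alphabet does not depend on $L$.
\end{proposition}

\begin{proof}
We take $\Gamma=\Gamma_1(6)$, $n=2$, the six divisors $z_i\in\{0,\frac12\}$ and the section $z_1=z_2=\frac13$. Let us first give the change of variables. We set $(p_1,p_2,p_3)=(-z_2,z_1,0)$ and $q_i=p_i+\frac12$. On $B$ these are six distinct points of $E$. For $\{i,j,k\}=\{1,2,3\}$, let $t_i$ be the elliptic function with divisor $[p_j]+[p_k]-[q_j]-[q_k]$ and $t_i(p_i)=1$. The product $t_i(\zeta)\,t_i(\zeta+\frac12)$ has no zeros or poles. It is a non-zero constant, and we take this constant as $y_i$.

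The function $t_1+t_2+t_3-1$ vanishes at the three $p_i$ and has at most simple poles at the three $q_i$. The divisor $\sum[p_i]-\sum[q_i]$ is not principal, so the function is zero. Translating by $\frac12$ gives $\sum y_i/t_i=1$. Since $t_i(p_j)=\delta_{ij}$, the $t_i$ form a basis of the complete linear system of $\sum[q_i]$. They embed $E$ as the cubic
\[
 (t_1+t_2+t_3)(y_1t_2t_3+y_2t_1t_3+y_3t_1t_2)=t_1t_2t_3 ,
\]
which is therefore smooth on all of $B$. The $y_i$ determine the cubic and the six points. So the map from $B$ to the kinematic space has finite fibres, and it is dominant.

Next we check (C1). In the torus, the surfaces $t_4=0$ and $t_5=0$ meet transversally in $E$ minus six points. Let $v\ne0$ be a valuation, and put $t_0=1$ and $v_0=0$. The initial form of $t_4$ involves the $t_i$ with minimal $v_i$, and that of $t_5$ the $t_i$ with maximal $v_i$. These two sets of indices are disjoint, so the initial hypersurfaces are smooth and transversal. A suitable toric compactification of $X$ thus has a relative normal crossing boundary over all of $B$ \cite{Khov}. This gives (C1).

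By the residue sequences, the weight-graded pieces of $H^3(X_b,\Q)$ come from the torus, the two surfaces and their intersection. Each surface is the complement of four lines in a plane. Hence only $\Q(r)$ and $H(r)$ occur. Corollary~\ref{cor} and Theorem~\ref{main} apply with $\kappa=1$.
\end{proof}

\section{Outlook}

A family of Feynman integrals has an $\eps$-form of the sunrise type precisely if its monodromy satisfies (C1), (C2) and (C3). The modular forms among the letters are then Eisenstein series. Cuspidal classes do occur in Feynman integrals, but they come together with their complex conjugates, and the latter cannot be described by holomorphic letters.

Our construction proves existence and fixes a finite alphabet, which may serve as an ansatz. It does not provide an efficient way to compute the matrices $C_j$. We have also not treated singularities in the interior of $B$, which lead to meromorphic modular forms \cite{BDM}. It would be interesting to know whether the rationality of the monodromy determines the letters from their polar parts in that case as well.

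\begin{thebibliography}{99}
\bibitem{IBP} F.~Tkachov, Phys. Lett. B100 (1981) 65; K.~Chetyrkin and F.~Tkachov, Nucl. Phys. B192 (1981) 159.
\bibitem{DE} A.~Kotikov, Phys. Lett. B254 (1991) 158; T.~Gehrmann and E.~Remiddi, Nucl. Phys. B580 (2000) 485.
\bibitem{Henn} J.~Henn, Phys. Rev. Lett. 110 (2013) 251601.
\bibitem{W} S.~Weinzierl, \emph{Simple differential equations for Feynman integrals associated to elliptic curves}, arXiv:1912.02578.
\bibitem{AW} L.~Adams and S.~Weinzierl, arXiv:1704.08895 and arXiv:1802.05020.
\bibitem{BMW} C.~Bogner, S.~M\"uller-Stach and S.~Weinzierl, arXiv:1907.01251.
\bibitem{GNTW} L.~G\"orges, C.~Nega, L.~Tancredi and F.~Wagner, arXiv:2305.14090; C.~Duhr et al., arXiv:2503.20655.
\bibitem{epscoll} I.~Bree et al. ($\eps$-collaboration), arXiv:2506.09124 and arXiv:2511.15381.
\bibitem{YZ} L.~L.~Yang and Y.~Zhang, arXiv:2512.19370.
\bibitem{BDM} J.~Broedel, C.~Duhr and N.~Matthes, arXiv:2109.15251.
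\bibitem{Claasen} E.~Claasen et al., arXiv:2611.26679.
\bibitem{BDDPT} J.~Broedel, C.~Duhr, F.~Dulat, B.~Penante and L.~Tancredi, arXiv:1807.00842.
\bibitem{BL} F.~Brown and A.~Levin, arXiv:1110.6917.
\bibitem{Baikov} P.~Baikov, arXiv:hep-ph/9611449; P.~Mastrolia and S.~Mizera, arXiv:1810.03818.
\bibitem{BD} F.~Brown and C.~Dupont, arXiv:1907.06603.
\bibitem{Deligne} P.~Deligne, \emph{Local behavior of Hodge structures at infinity}, in: Mirror Symmetry II, AMS (1997).
\bibitem{Hain} R.~Hain, \emph{The Hodge--de Rham theory of modular groups}, arXiv:1403.6443; R.~Hain and M.~Matsumoto, \emph{Universal mixed elliptic motives}, arXiv:1512.03975.
\bibitem{KZB} D.~Calaque, B.~Enriquez and P.~Etingof, arXiv:math/0702670; A.~Levin and G.~Racinet, arXiv:math/0703237; E.~Hopper, arXiv:2107.14320.
\bibitem{VMHS} J.~Steenbrink and S.~Zucker, Invent. Math. 80 (1985) 489; M.~Kashiwara, Publ. RIMS 22 (1986) 991; M.~Saito, Publ. RIMS 26 (1990) 221; C.~Peters and J.~Steenbrink, \emph{Mixed Hodge Structures}, Springer (2008).
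\bibitem{Zucker} S.~Zucker, Ann. Math. 109 (1979) 415; F.~Brown and R.~Hain, Algebra Number Theory 12 (2018) 723; see also \cite{Hain}.
\bibitem{Andre} Y.~Andr\'e, Compositio Math. 82 (1992) 1.
\bibitem{Matthes} N.~Matthes, Algebra Number Theory 11 (2017) 2113.
\bibitem{DDMS} M.~Deneufch\^atel, G.~Duchamp, V.~Hoang Ngoc Minh and A.~Solomon, arXiv:1101.4497.
\bibitem{vdPS} M.~van der Put and M.~Singer, \emph{Galois Theory of Linear Differential Equations}, Springer (2003).
\bibitem{cuts} C.~Anastasiou and K.~Melnikov, Nucl. Phys. B646 (2002) 220; A.~Primo and L.~Tancredi, arXiv:1610.08397.
\bibitem{symbol} J.~Broedel, C.~Duhr, F.~Dulat, B.~Penante and L.~Tancredi, arXiv:1803.10256.
\bibitem{Khov} A.~Khovanskii, Funct. Anal. Appl. 11 (1977) 289.
\end{thebibliography}

\end{document}
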